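\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand\cB{\mathscr{B}}
\newcommand\cL{\mathscr{L}}
\newcommand\e{\mathrm{e}}
\newcommand\wrt{\,\mathrm{d}}
\newcommand\vep{\varepsilon}
\newcommand\vp{\varphi}
\newcommand\norm[2]{\Vert #1\Vert_{#2}}

\begin{document}

\title[Endpoint results via the resolvent]
{Endpoint results \\ for imaginary powers and Riesz transforms: \\
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a complete connected noncompact Riemannian manifold with Ricci
curvature bounded from below and spectral gap. We give a short proof of the
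theorem of Mauceri, Meda and Vallarino that the Riesz transform and the imaginary
powers of the Laplacian map the Hardy-type space $X^1(M)$ to $L^1(M)$. Both
results follow by testing the resolvent equation against a cutoff and a logarithm.
We need no heat kernel estimate, no Harnack inequality and no assumption on the
injectivity radius.
\end{abstract}

\maketitle

\section{Introduction} \label{s: intro}

Let $M$ be a complete connected noncompact Riemannian manifold, $\cL$ its
nonnegative Laplace--Beltrami operator, and $X^1(M)$ the atomic Hardy-type space
of \cite{MMV1,MMV2}. Our aim is to give an elementary proof of the following
theorem.

\begin{theorem} \label{t: main}
Suppose that $M$ has Ricci curvature bounded from below and spectral gap. Then
the imaginary powers $\cL^{iu}$, $u\in\mathbb{R}$, and the Riesz transform
$\nabla\cL^{-1/2}$ map $X^1(M)$ boundedly into $L^1(M)$.
\end{theorem}

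This result is due to G.~Mauceri, S.~Meda and M.~Vallarino
\cite[Theorem~1.1]{MMV4}, who assume in addition that the injectivity radius is
positive. They treat the two operators separately, through the heat kernel. The
imaginary powers require Takeda's inequality. The Riesz transform requires
Grigor'yan's weighted estimates for the gradient of the heat kernel, a covering
argument, and the parabolic Caccioppoli and Harnack inequalities. In both cases
the passage from atoms to $X^1(M)$ rests on the duality theory of \cite{MMV3}.

A second route was opened by A.~Martini, Meda and Vallarino \cite{MaMV} (see also
\cite{MMVV}). They obtain estimates on spaces larger than $X^1(M)$, which we do
not recover here. Their approach builds on the theory of the local Hardy space
$\mathfrak{h}^1(M)$, including endpoint estimates for the translated operators and
the uniform boundedness of the heat semigroup on $\mathfrak{h}^1(M)$; the latter
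again comes from the parabolic Harnack inequality. We also mention that the Riesz
transform has recently been shown to be of weak type $(1,1)$ on every complete
manifold \cite{CJLL}. That is an estimate of a different kind, and we do not use it.

We work instead with the resolvent $R_t=(I+t^2\cL)^{-1}$, and derive both halves
of Theorem~\ref{t: main} from a single estimate, Lemma~\ref{l: resolvent}. Its
proof uses only the positivity and contractivity of $R_t$ and the fact that volumes
grow at most exponentially. The main point is to test the equation satisfied by
$g=R_tf$ against $\log(1+g/\psi)$, where $\psi$ is an explicit integrable weight.
The only geometric results needed for Theorem~\ref{t: main} are the comparison
theorems for the volume and for the Laplacian.

Several of the ideas have earlier sources. Writing an atom as the Laplacian of a
function supported in the same ball is the starting point of \cite{MMV4}; see also
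\cite{HLMMY,MMV2}. Logarithmic test functions are familiar from the work of
J.~Moser \cite{Mo}, and our use of one is a stationary version of J.~Nash's entropy
argument \cite{N}. A related device of E.M.~Stein \cite{St}, with a power in place
of the logarithm, gives $L^p$ gradient bounds for $1<p\leq 2$, and was applied to
Riesz transforms in \cite{CD,CCFR,C}. The integral formulae in
Section~\ref{s: proof} are variants of those of A.V.~Balakrishnan \cite{B}.

Section~\ref{s: background} contains the definitions and the classical facts that
we take for granted. In Section~\ref{s: atoms} we estimate the resolvent on atoms,
and in Section~\ref{s: proof} we deduce Theorem~\ref{t: main}.
Section~\ref{s: doubling} records a variant for doubling manifolds.

The letter $C$ stands for a constant whose value may change from line to line. In
Sections~\ref{s: atoms} and~\ref{s: proof} it depends only on the number $K$
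defined below and, in the case of the imaginary powers, on $u$.

\section{Background on the Hardy-type space and the resolvent}
\label{s: background}

We write $n$, $d$ and $\mu$ for the dimension, the distance and the measure of $M$.
If $B$ is an open ball, $\theta B$ is the concentric ball with $\theta$ times its
radius. Geodesic spheres are null sets, so that $\mu(\overline B)=\mu(B)$. Fix an
arbitrary scale $s>0$, and let $\cB_s$ be the family of balls of radius at most $s$.

\begin{definition} \label{d: atom}
A function $A$ supported in a ball $B$ is an \emph{$X^1$-atom} associated to $B$ if
\begin{enumerate}
\item[(i)] $\int_M A\,h\wrt\mu=0$ whenever $h$ is square integrable and $\cL h$ is
constant on some open ball containing $\overline B$;
\item[(ii)] $\norm{A}{2}\leq\mu(B)^{-1/2}$.
\end{enumerate}
The space $X^1(M)$ consists of the sums $F=\sum_j c_jA_j$, where
$\sum_j|c_j|<\infty$ and the $A_j$ are $X^1$-atoms associated to balls in $\cB_s$.
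The norm $\norm{F}{X^1}$ is the infimum of $\sum_j|c_j|$ over all such
representations.
\end{definition}

Since $\norm{A_j}{1}\leq 1$, these series converge in $L^1(M)$. Their partial sums
are in $L^2(M)$, so $X^1(M)\cap L^2(M)$ is dense in $X^1(M)$.

Choose $\kappa>0$ such that $\mathrm{Ric}\geq-(n-1)\kappa^2$, and set
$K=n(1+\kappa s)$. Suppose that $B\in\cB_s$ has radius $r$. By the Bishop--Gromov
theorem,
\begin{equation} \label{f: volume}
\mu(\theta B)
\leq \theta^n\,\e^{(n-1)\kappa\theta r}\,\mu(B)
\leq \e^{K\theta}\,\mu(B)
\qquad\forall\theta\geq 1.
\end{equation}
If $p\in M$ and $\rho=d(p,\cdot)$, then by the Laplacian comparison theorem
\begin{equation} \label{f: comparison}
-\cL\rho\leq(n-1)(\kappa+1/\rho)\leq K/r
\qquad\hbox{on $\{\rho>r\}$},
\end{equation}
in the sense of distributions. For both theorems see \cite[Chapters~2 and~4]{L}.

The domain of $\cL^{1/2}$ is the Sobolev space $W^{1,2}(M)$, and
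$\norm{\nabla v}{2}=\norm{\cL^{1/2}v}{2}$ there. Thus $\nabla\cL^{-1/2}$ preserves
the $L^2$ norm. The spectral gap assumption says that $\cL^{-1}$ is bounded on
$L^2(M)$. For $t>0$ set
$$
R_t=(I+t^2\cL)^{-1}.
$$
This operator is symmetric and submarkovian \cite[Chapter~5]{G}; hence it preserves
positivity and is a contraction on $L^1(M)$ and on $L^2(M)$. If $f\in L^2(M)$ and
$g=R_tf$, then $t^2\cL g=f-g$, that is,
\begin{equation} \label{f: weak}
t^2\int_M\nabla g\cdot\nabla\vp\wrt\mu=\int_M(f-g)\,\vp\wrt\mu
\qquad\forall\vp\in W^{1,2}(M).
\end{equation}

\section{Atoms and the resolvent} \label{s: atoms}

We begin with the main estimate, which requires no cancellation.

\begin{lemma} \label{l: resolvent}
Suppose that $B\in\cB_s$ has radius $r$, that $f$ is supported in $\overline B$,
and that $\norm{f}{2}\leq\mu(B)^{-1/2}$. Then for every $t>0$
$$
\int_{(2B)^c}\bigl(|R_tf|+t\,|\nabla R_tf|\bigr)\wrt\mu
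\leq C\,(\tau^{1/2}+\tau),
\qquad\hbox{where $\tau=t/r$}.
$$
\end{lemma}

\begin{proof}
By considering the positive and negative parts of $\operatorname{Re}f$ and
$\operatorname{Im}f$, we may assume that $f\geq0$. Set $g=R_tf$ and
$\delta=d(\cdot,B)$, so that $g\geq 0$ on $M$ and $\delta\geq r$ on $(2B)^c$. The
contractivity of $R_t$, and \eqref{f: weak} with $\vp=g$, give
\begin{equation} \label{f: energy}
\int_M g\wrt\mu\leq\int_M f\wrt\mu\leq1,
\qquad
t^2\,\norm{\nabla g}{2}^2\leq\int_M fg\wrt\mu\leq\frac1{\mu(B)}.
\end{equation}

\textit{Step I: estimate of $g$.}
The cutoff $\chi=\max(1-\delta/r,0)$ equals $1$ on $B$, vanishes off $2B$, and
satisfies $|\nabla\chi|\leq1/r$. By \eqref{f: energy}, \eqref{f: weak} and
Schwarz's inequality,
$$
\begin{aligned}
\int_{(2B)^c}g\wrt\mu
\leq\int_M(g-g\chi)\wrt\mu
&\leq\int_M(f-g)\,\chi\wrt\mu\\
&=t^2\int_M\nabla g\cdot\nabla\chi\wrt\mu
\leq\tau\,\Bigl(\frac{\mu(2B)}{\mu(B)}\Bigr)^{1/2}.
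\end{aligned}
$$
The left hand side is also at most $1$. Hence, by \eqref{f: volume},
\begin{equation} \label{f: tail g}
\int_{(2B)^c}g\wrt\mu\leq C\min(1,\tau).
\end{equation}

\textit{Step II: estimate of $\nabla g$.}
Define
$$
\psi=\frac{\e^{-\gamma\delta}}{\mu(B)},
\qquad\hbox{where}\qquad
\gamma=\frac1t+\frac{2K}{r}.
$$
Then $|\nabla\psi|\leq\gamma\psi$. The set $\{jr\leq\delta<(j+1)r\}$ is contained
in $(j+2)B$, so \eqref{f: volume} shows that $\psi$ obeys the same bound as $g$:
\begin{equation} \label{f: tail psi}
\int_{(2B)^c}\psi\wrt\mu
\leq\e^{-1/\tau}\sum_{j=1}^\infty\e^{-2Kj}\,\e^{K(j+2)}
\leq C\min(1,\tau).
\end{equation}
For $\eta>0$ set
$$
\vp=\log\Bigl(1+\frac{g}{\psi+\eta}\Bigr)
\qquad\hbox{and}\qquad
w=g+\psi+\eta.
$$
Since $1/(\psi+\eta)$ is bounded and Lipschitz, $\vp$ belongs to $W^{1,2}(M)$, and
$w\,\nabla\vp=\nabla g-g\,\nabla\psi/(\psi+\eta)$. Therefore, almost everywhere,
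\begin{equation} \label{f: pointwise}
\nabla g\cdot\nabla\vp
\geq\frac{|\nabla g|^2-\gamma g\,|\nabla g|}{w}
\geq\frac{|\nabla g|^2-\gamma^2g^2}{2w}
\geq\frac{|\nabla g|^2}{2w}-\frac{\gamma^2g}{2}.
\end{equation}
On the other hand, $\vp\geq0$ on $M$ and $\vp\leq g/\psi=\mu(B)\,g$ on $B$. Thus
\eqref{f: weak} and \eqref{f: energy} give
$$
t^2\int_M\nabla g\cdot\nabla\vp\wrt\mu
\leq\int_M f\vp\wrt\mu
\leq\mu(B)\int_M fg\wrt\mu
\leq1.
$$
We now integrate \eqref{f: pointwise} and let $\eta$ decrease to $0$. By monotone
convergence,
$$
t^2\int_M\frac{|\nabla g|^2}{g+\psi}\wrt\mu
\leq2+\gamma^2t^2
\leq C\,(1+\tau)^2.
$$
Schwarz's inequality, \eqref{f: tail g} and \eqref{f: tail psi} then yield
$$
\int_{(2B)^c}t\,|\nabla g|\wrt\mu
\leq C\,(1+\tau)\,\Bigl[\int_{(2B)^c}(g+\psi)\wrt\mu\Bigr]^{1/2}
\leq C\,(\tau^{1/2}+\tau).
$$
Together with \eqref{f: tail g}, this proves the lemma.
\end{proof}

The cancellation of atoms enters only through the next lemma. For manifolds with
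positive injectivity radius it is essentially \cite[Corollary~3.3]{MMV4}. We give a
direct proof.

\begin{lemma} \label{l: atom}
Suppose that $A$ is an $X^1$-atom associated to a ball $B\in\cB_s$ of radius~$r$.
Then $A=\cL v$, where $v$ is in the domain of $\cL$, is supported in $\overline B$,
and satisfies $\norm{v}{2}\leq C\,r^2\mu(B)^{-1/2}$.
\end{lemma}

\begin{proof}
Set $v=\cL^{-1}A$. If $\vp\in C_c^\infty(M\setminus\overline B)$ is real, then
$\cL^{-1}\vp$ is in $L^2(M)$ and is harmonic on an open ball containing
$\overline B$. Hence
$$
\int_M v\,\vp\wrt\mu=\int_M A\,\cL^{-1}\vp\wrt\mu=0,
$$
and $v$ is supported in $\overline B$.

Since $M$ is unbounded, there is a point $p$ at distance $3r$ from the centre
of~$B$. The function $\rho=d(p,\cdot)$ satisfies $r<\rho<5r$ on $2B$, and
$|\nabla\rho|=1$ almost everywhere. The function $h=|v|^2\e^{-2K\rho/r}$ is
nonnegative, lies in $W^{1,1}(M)$ and has compact support in $2B$. By approximation
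we may test \eqref{f: comparison} against it, and we obtain
$$
\frac Kr\int_M h\wrt\mu
\geq-\int_M\nabla\rho\cdot\nabla h\wrt\mu
\geq\frac{2K}r\int_M h\wrt\mu-2\,\norm{v}{2}\,\norm{\nabla v}{2}.
$$
As $h\geq\e^{-10K}|v|^2$, it follows that $\norm{v}{2}\leq Cr\norm{\nabla v}{2}$.
Therefore
$$
\norm{v}{2}^2
\leq Cr^2\,\norm{\nabla v}{2}^2
=Cr^2\int_M A\,\overline v\wrt\mu
\leq Cr^2\,\mu(B)^{-1/2}\,\norm{v}{2},
$$
which is the stated bound.
\end{proof}

\begin{corollary} \label{c: atom}
If $A$ is an $X^1$-atom associated to a ball $B\in\cB_s$, then
$$
\int_0^\infty\frac{\mathrm{d}t}{t}
\int_{(2B)^c}\bigl(|R_tA|+t\,|\nabla R_tA|\bigr)\wrt\mu\leq C.
$$
\end{corollary}

\begin{proof}
Let $r$ and $v$ be as in Lemma~\ref{l: atom}, and $\tau=t/r$. Since
$t^2R_tA=v-R_tv$, we have $R_tA=-\tau^{-2}R_t(v/r^2)$ off $\overline B$. Apply
Lemma~\ref{l: resolvent} to $A$ when $\tau\leq1$, and to $v/(Cr^2)$ when $\tau>1$.
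The inner integral is at most $C\tau^{1/2}$ in the first case and $C\tau^{-1}$ in
the second. These bounds are integrable with respect to
$\mathrm{d}t/t=\mathrm{d}\tau/\tau$.
\end{proof}

\section{Boundedness of imaginary powers and of the Riesz transform}
\label{s: proof}

\begin{proof}[Proof of Theorem~\ref{t: main}]
Let $T$ be either $\nabla\cL^{-1/2}$ or $c_u\,\cL^{iu}$, where
$$
c_u=\int_0^\infty\frac{\sigma^{-iu}}{(1+\sigma)^2}\wrt\sigma
=\Gamma(1-iu)\,\Gamma(1+iu)\neq0.
$$
By density, it is enough to show that
\begin{equation} \label{f: aim}
\norm{TF}{1}\leq C\,\norm{F}{X^1}
\qquad\forall F\in X^1(M)\cap L^2(M).
\end{equation}

\textit{Step I: truncation.}
Let $0<\vep<1$. In the case of the Riesz transform set
\begin{equation} \label{f: Riesz}
T_\vep=\frac2\pi\,\nabla\int_\vep^{1/\vep}R_t\wrt t,
\end{equation}
and in the case of the imaginary powers set
\begin{equation} \label{f: powers}
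T_\vep=-\int_\vep^{1/\vep}t^{-2iu}\,\partial_tR_t\wrt t
=\vep^{-2iu}R_\vep-\vep^{2iu}R_{1/\vep}
-2iu\int_\vep^{1/\vep}t^{-2iu}R_t\,\frac{\mathrm{d}t}{t}.
\end{equation}
By the spectral theorem and a change of variables, these operators are
$\nabla\cL^{-1/2}m_\vep(\cL)$ and $\cL^{iu}\,\widetilde m_\vep(\cL)$ respectively,
where
$$
m_\vep(\lambda)=\frac2\pi\int_{\vep\sqrt\lambda}^{\sqrt\lambda/\vep}
\frac{\mathrm{d}\sigma}{1+\sigma^2}
\qquad\hbox{and}\qquad
\widetilde m_\vep(\lambda)=\int_{\vep^2\lambda}^{\lambda/\vep^2}
\frac{\sigma^{-iu}}{(1+\sigma)^2}\wrt\sigma.
$$
Both functions are bounded by $1$ in absolute value. As $\vep\to0$ they tend to $1$
and to $c_u$ respectively, for every $\lambda>0$. So in either case $T_\vep$ is an
$L^2$ contraction, and $T_\vep F\to TF$ in $L^2$ for every $F$ in $L^2(M)$.

\textit{Step II: estimate on atoms.}
Let $A$ be an $X^1$-atom associated to $B\in\cB_s$. By Schwarz's inequality and
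\eqref{f: volume},
$$
\int_{2B}|T_\vep A|\wrt\mu\leq\mu(2B)^{1/2}\,\norm{A}{2}\leq C.
$$
By \eqref{f: Riesz}, \eqref{f: powers} and Corollary~\ref{c: atom}, the integral of
$|T_\vep A|$ over $(2B)^c$ is at most $C$ as well; the two boundary terms in
\eqref{f: powers} contribute at most $2\norm{A}{1}\leq2$. Thus
$\norm{T_\vep A}{1}\leq C$, uniformly in $A$ and $\vep$.

\textit{Step III: conclusion.}
Let $F=\sum_jc_jA_j$ be an atomic decomposition of a function in
$X^1(M)\cap L^2(M)$. For fixed $\vep$, the operator \eqref{f: powers} is bounded on
$L^1(M)$, and \eqref{f: Riesz} is the gradient of an operator bounded on $L^1(M)$.
Since the decomposition converges in $L^1(M)$, we have
$T_\vep F=\sum_jc_j\,T_\vep A_j$ in the sense of distributions. By Step~II this
series converges absolutely in $L^1$, and
$$
\norm{T_\vep F}{1}\leq C\sum_j|c_j|.
$$
By Step~I, $T_\vep F\to TF$ almost everywhere along some sequence $\vep\to0$, so
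Fatou's lemma gives the same bound for $TF$. Taking the infimum over all
decompositions of $F$, we obtain \eqref{f: aim}.
\end{proof}

\section{Volume doubling manifolds} \label{s: doubling}

In this section we drop the assumptions on the curvature and on the spectrum, and
define $X^1(M)$ by means of atoms associated to balls of any radius. We write
$\lambda_1(B)$ for the bottom of the spectrum of the Dirichlet Laplacian on $B$.

\begin{theorem} \label{t: doubling}
Suppose that $M$ has infinite volume, and that there are positive constants $D$ and
$a$ such that $\mu(2B)\leq D\,\mu(B)$ and $\lambda_1(B)\geq a\,r^{-2}$ for every
$r>0$ and every ball $B$ of radius $r$. Then the conclusion of
Theorem~\ref{t: main} holds.
\end{theorem}

\begin{proof}
Doubling gives $\mu(\theta B)\leq\e^{K\theta}\mu(B)$ for all balls and all
$\theta\geq1$, with $K=1+2\log D$. Hence Lemma~\ref{l: resolvent} holds for all
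balls.

To obtain Lemma~\ref{l: atom}, set $v=GA$, where $G$ is the inverse of the
Dirichlet Laplacian on $2B$. Then $\norm{v}{2}\leq4a^{-1}r^2\norm{A}{2}$. For every
real $\vp$ in $C_c^\infty(2B\setminus\overline B)$ we have, as before,
$\int v\,\vp\wrt\mu=\int A\,G\vp\wrt\mu=0$. Thus $v$ is supported in $\overline B$,
and its extension by zero lies in the domain of $\cL$ and satisfies $\cL v=A$.

Finally, $0$ is not an eigenvalue of $\cL$, because the volume is infinite. The
proofs of Corollary~\ref{c: atom} and of Theorem~\ref{t: main} therefore apply
unchanged.
\end{proof}

On a noncompact doubling manifold, a Gaussian upper estimate for the heat kernel
implies the relative Faber--Krahn inequality \cite[Chapter~15]{G}, and in
particular the bound on $\lambda_1(B)$ assumed above. So Theorem~\ref{t: doubling}
contains \cite[Theorem~6.1]{MMV4}.

\end{document}
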